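# A short proof of Akhtari's theorem on quartic Thue equations with $J=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an irreducible integral binary quartic form that splits over $\mathbb R$ and has invariant $J=0$. Akhtari proved that $|F(x,y)|=1$ has at most 12 solutions up to sign. We give a short, self-contained proof with no machine computation, and obtain the bound 11. A separate final section proves her companion theorem on $|F(x,y)|\le h$.

## 1. Introduction

Let $F=a_0x^4+a_1x^3y+a_2x^2y^2+a_3xy^3+a_4y^4\in\mathbb Z[x,y]$, with invariants
$$I=a_2^2-3a_1a_3+12a_0a_4,$$
$$J=2a_2^3-9a_1a_2a_3+27a_1^2a_4-72a_0a_2a_4+27a_0a_3^2 .$$
Throughout, **$F$ is irreducible over $\mathbb Q$, splits over $\mathbb R$, and has $J=0$.** Its discriminant is then positive. We count $(x,y)$ and $(-x,-y)$ as one solution.

### Known results

Akhtari [1, Theorem 1.1] proved that $|F(x,y)|=1$ has at most 12 integer solutions. She used the Padé method of Thue and Siegel [8], as refined by Evertse [5]. I know of no better bound valid for all these forms, and of no simpler proof.

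The same scheme was later applied to diagonalizable forms of degree at least 5 by Akhtari, Saradha and Sharma [2]. Dethier [4] applied it to quartics with $J=0$ and negative discriminant, obtaining the bound 8 in that case. Okazaki [7] announced the bound 12 for all totally real irreducible quartics of sufficiently large discriminant.

### What is new

**Theorem 1.** *The equation $|F(x,y)|=1$ has at most $11$ integer solutions. If $I\ge768$, it has at most $9$.*

The main contribution is the proof. The argument in [1] uses two families of Padé approximants, diagonal and off-diagonal, and must allow for the vanishing of its auxiliary numbers. It therefore needs a determinant lemma, computer algebra and ideal-norm estimates for the first five approximants, and an induction with several cases. Finally, the forms with $I\le135$ are enumerated and their Thue equations solved by computer.

We need none of these steps. We write $F=\operatorname{Im}\xi^4$ on a lattice $\Lambda\subset\mathbb C$ and use only the off-diagonal approximants. Two observations make this work.

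1. The numerator and denominator of such an approximant have *different absolute values* on the unit circle, except at $1$. So the auxiliary number never vanishes.
2. Suitably scaled, the auxiliary number is *itself a point of $\Lambda$*. So its absolute value is at least $1$.

One choice of degree then gives a contradiction, for every value of $I$. The sectors, the gap principle and the approximants are classical, but we prove everything that we need about them.

The proof of Theorem 1 occupies Sections 2–4. Section 5, which is not needed for it, proves the other theorem of [1] in its original range. Following [1], call $F$ *reduced* if the positive definite quadratic form $\sqrt{F_{xy}^2-F_{xx}F_{yy}}$ is reduced (see (2) below).

**Theorem 2** ([1, Theorem 1.2]). *If $F$ is reduced and $h\ge1$, then $|F(x,y)|\le h$ has at most $12$ coprime solutions with $|y|\ge h^{3/4}/(3I)^{1/8}$.*

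## 2. The lattice

The zero set of $F$ in $\mathbb R^2$ consists of four lines. Take two non-adjacent ones as coordinate axes. Then
$$F=uv(c_1u^2+c_2uv+c_3v^2),\qquad c_1c_3<0 .$$
The condition $J=0$ becomes $c_2(2c_2^2-9c_1c_3)=0$, so $c_2=0$. After rescaling $u$ and $v$,
$$F=4uv(u^2-v^2)=\operatorname{Im}\ell^4,\qquad \ell=\ell(x,y)=u+iv .$$

Let $\Lambda=\ell(\mathbb Z^2)$, a lattice in $\mathbb C$, and let $\delta$ be its covolume. The invariant $I$ has weight 4, so $I=48\delta^4$. Since $F$ is integral and irreducible,
$$|\xi|^4\ge|\operatorname{Im}\xi^4|\ge1\qquad(0\ne\xi\in\Lambda).\tag{1}$$
Minkowski's theorem, applied to the open unit disc, gives $\delta\ge\pi/4$.

**Lemma 3.** *There is a positive integer $\Delta\le192\delta^4$ such that, for all $\xi\in\Lambda$,*
$$4\delta\bar\xi^{\,3}\in\Lambda,\qquad i\sqrt\Delta\,\xi\in\Lambda,\qquad 2\sqrt\Delta\operatorname{Re}\xi^4\in\mathbb Z .$$

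*Proof.* For $\xi,\eta\in\Lambda$, the number $4\operatorname{Im}(\xi^3\eta)$ is an integer: it is the derivative of $F$ at an integer point along an integer vector. So $\zeta=4\delta\bar\xi^3$ satisfies $\operatorname{Im}(\bar\zeta\eta)\in\delta\mathbb Z$ for all $\eta\in\Lambda$. By Cramer's rule, $\zeta\in\Lambda$.

Next we use the Hessian, following Siegel [8] (see [2, §3]). Computing in the coordinates $u,v$ gives
$$F_{xy}^2-F_{xx}F_{yy}=144\,\delta^2|\ell|^4.\tag{2}$$
Modulo 3, the left side is $(4a_2xy)^2-4a_2^2x^2y^2\equiv0$. Hence $48\delta^2|\ell|^4\in\mathbb Z[x,y]$. Taking its gcd with its $x$-derivative shows that $|\ell|^2$ is a positive multiple of a primitive integral form $Q=px^2+qxy+ry^2$.

Put $\Delta=4pr-q^2$. By Gauss's lemma there is a positive integer $k$ with
$$48\delta^2|\ell|^4=kQ^2,\qquad\text{and hence}\qquad k\Delta=192\delta^4,\tag{3}$$
because $|\ell|^2$ has discriminant $-4\delta^2$.

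Write $\ell=\alpha(x+\tau y)$. Then $p\tau=(q\pm i\sqrt\Delta)/2$ and $p\tau^2=q\tau-r$. Thus $p\tau\Lambda\subset\Lambda$, and so $i\sqrt\Delta\,\Lambda\subset\Lambda$. Finally, taking $\eta=p\tau\xi$ in the first sentence of the proof gives $2q\operatorname{Im}\xi^4\pm2\sqrt\Delta\operatorname{Re}\xi^4\in\mathbb Z$. ∎

Fix $h\ge1$ and put $H=1.05\,h$. For Theorem 1 only $h=1$ is needed. By a *solution* we now mean a primitive point $\xi\in\Lambda$ with $|\operatorname{Im}\xi^4|\le h$.

Up to sign, every solution lies in one of the four *sectors*
$$|\arg\xi-j\pi/4|\le\pi/8,\qquad j=0,1,2,3 .$$
Replacing $\ell$ by $e^{-ij\pi/4}\ell$ changes at most the sign of $F$, and preserves $\delta$ and $\Delta$. So when we study a single sector we always take $j=0$.

If $\xi=\rho e^{i\theta}$ is a solution in this sector and $\rho^4\ge2h$, then $|\sin4\theta|\le h/\rho^4\le\frac12$. Therefore
$$4|\theta|\le\frac\pi3\,|\sin4\theta|\le\frac H{\rho^4}.\tag{4}$$

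**Lemma 4 (gap principle).** *Let $\xi\neq\eta$ be solutions in one sector, with $\rho=|\xi|\le\sigma=|\eta|$. If $\rho^4\ge2h$ and $\delta\rho^2\ge4h/7$, then*
$$\sigma\ge3.5\,\delta\rho^3/h .$$

*Proof.* The two points are linearly independent, so (4) gives
$$\delta\le|\operatorname{Im}(\bar\xi\eta)|\le\tfrac14H\rho\sigma(\rho^{-4}+\sigma^{-4}).$$
With $t=\sigma/\rho$, this says $t+t^{-3}\ge4\delta\rho^2/H>17/8$. The convex function $t+t^{-3}$ is at most $17/8$ on $[1,2]$, so $t>2$. Then $\frac{17}{16}t>t+t^{-3}\ge4\delta\rho^2/H$, which implies the claim. ∎

## 3. The approximants

For an integer $n\ge0$, put
$$A(w)=\sum_{j=0}^{n+1}\binom{n+\frac14}{j}\binom{n+\frac34}{n+1-j}w^j,\qquad
B(w)=\sum_{j=0}^{n}\binom{n+\frac34}{j}\binom{n+\frac14}{n-j}w^j .$$
These are the classical off-diagonal Padé approximants to $w^{1/4}$ at $w=1$. For real $\psi$, put
$$R(\psi)=A(e^{i\psi})-e^{i\psi/4}B(e^{i\psi}).$$

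**Lemma 5.**

(a) *If $|w|=1$, then $|A(w)|\le4^n$ and $|B(w)|\le4^n$.*

(b) $|R(\psi)|\le\frac38(\psi/2)^{2n+2}$.

(c) *If $|w|=1$ and $w\ne1$, then $|A(w)|\ne|B(w)|$.*

(d) *Both $B(1+8z)$ and $C(z)=\dfrac{A(1+8z)-B(1+8z)}{2z}$ lie in $\mathbb Z[z]$ and have degree at most $n$.*

*Proof.* (a) All the coefficients are positive. By Vandermonde's identity, $A(1)=B(1)=\binom{2n+1}n\le4^n$.

(b) We write $R$ as a divided difference. This is a real form of Mahler's contour integral [6]; see also [3]. Let
$$S=\{0,1,\dots,n+1\}\cup\{\tfrac14,\tfrac54,\dots,n+\tfrac14\},\qquad P(x)=\prod_{s\in S}(x-s).$$
With $(c)_j=c(c+1)\cdots(c+j-1)$, we have
$$P'(j)=j!\,(n+1-j)!\,(\tfrac34)_j(\tfrac14)_{n+1-j},$$
$$P'(j+\tfrac14)=-j!\,(n-j)!\,(\tfrac14)_{j+1}(\tfrac34)_{n+1-j}.$$
Put $K=(\frac14)_{n+1}(\frac34)_{n+1}$. Then the $j$th coefficients of $A$ and $B$ are $K/P'(j)$ and $-K/P'(j+\frac14)$, so
$$R(\psi)=K\sum_{s\in S}\frac{e^{i\psi s}}{P'(s)} .$$

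For smooth real $f$, the mean value theorem for divided differences says that $\sum_s f(s)/P'(s)=f^{(2n+2)}(x)/(2n+2)!$ for some $x\in[0,n+1]$. (Apply Rolle's theorem repeatedly to $f$ minus its interpolating polynomial on $S$.) Also
$$\frac K{(2n+2)!}=\prod_{j=0}^n\frac{(j+\frac14)(j+\frac34)}{(2j+1)(2j+2)}\le\frac3{32}\cdot4^{-n}.$$
Take $f(x)=\cos(\psi x-\gamma)$ with $\gamma$ real. We obtain
$$\big|\operatorname{Re}\big(e^{-i\gamma}R(\psi)\big)\big|\le\tfrac38(\psi/2)^{2n+2}\max_{0\le x\le n+1}|\cos(\psi x-\gamma)|.\tag{5}$$
Choosing $\gamma=\arg R(\psi)$ proves (b).

(c) Consider the polynomial
$$w^{n+1}\big(A(w)A(1/w)-B(w)B(1/w)\big).$$
It has degree exactly $2n+2$, since $A(0)\ne0$ and $\deg B<\deg A=n+1$. At $w=e^{i\psi}$ its absolute value is $\big||A(w)|^2-|B(w)|^2\big|$, which is $O(\psi^{2n+2})$ by (a) and (b). So it is a nonzero constant times $(w-1)^{2n+2}$, and has no other zero.

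(d) The Catalan series shows that $(1+4X)^{1/2}\in1+2X\mathbb Z[[X]]$. Applying this twice gives $(1+8X)^{1/4}\in1+2X\mathbb Z[[X]]$.

Put $w=1+8z$ and $X=zt/(1+t)$. Then $A(w)$ is the coefficient of $t^{n+1}$ in
$$(1+wt)^{n+1/4}(1+t)^{n+3/4}=(1+t)^{2n+1}(1+8X)^{n+1/4}.$$
Likewise $B(w)$ is the coefficient of $t^n$ in $(1+t)^{2n+1}(1+8X)^{n+3/4}$. So both lie in $\binom{2n+1}n+2z\mathbb Z[z]$. ∎

## 4. Proof of Theorem 1

### The auxiliary lattice point

Let $\xi=\rho e^{i\theta}$ and $\eta$ be solutions in the sector $|\arg|\le\pi/8$, and put $\sigma=|\eta|$. Assume that
$$2h\le\rho^4\le\sigma^4\qquad\text{and}\qquad\sigma^3\ge4H\rho^4.\tag{6}$$
The numbers $a=\operatorname{Im}\xi^4\ne0$ and $d=\operatorname{Im}(\bar\xi\eta)/\delta$ are integers. Put
$$W=4\sqrt\Delta\,\bar\xi^4,\qquad z=\frac{ia}{4\bar\xi^4}=\frac{ia\sqrt\Delta}{W},\qquad w=1+8z=\frac{\xi^4}{\bar\xi^4}=e^{8i\theta}.$$
For each $n\ge0$, define
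$$M_n=-2i\,\bar\xi^4\,W^n\Big(\eta\,A(w)-\bar\eta\,\frac{\xi}{\bar\xi}\,B(w)\Big).$$

**It is nonzero.** We have $|w|=1$ and $w\neq1$. By Lemma 5(c), the two terms in the bracket have different absolute values.

**It lies in $\Lambda$.** Substituting $\bar\eta\xi=\eta\bar\xi-2id\delta$ and $A(w)-B(w)=2zC(z)$ gives
$$M_n=aW^nC(z)\cdot\eta\;+\;dW^nB(1+8z)\cdot4\delta\bar\xi^3 .$$
By Lemma 3, the ring $\mathcal O=\mathbb Z[i\sqrt\Delta]$ maps $\Lambda$ into itself and contains $W$ and $Wz$. By Lemma 5(d), it therefore contains $W^nC(z)$ and $W^nB(1+8z)$. Since $\eta$ and $4\delta\bar\xi^3$ lie in $\Lambda$, so does $M_n$.

**Its size.** Splitting $\eta$ into real and imaginary parts gives
$$M_n=-2i\,\bar\xi^4W^n\Big(\operatorname{Re}\eta\cdot R(8\theta)+i\operatorname{Im}\eta\cdot\big(A(w)+e^{2i\theta}B(w)\big)\Big).\tag{7}$$
Put $N=|W|=4\sqrt\Delta\,\rho^4$ and $\varepsilon=H/\rho^4$. By (4), $4|\theta|\le\varepsilon$ and $|\operatorname{Im}\eta|\le H/(4\sigma^3)$. So (1) and Lemma 5(a),(b) yield
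$$1\le|M_n|\le U_n+V_n,\qquad U_n=\frac{H\rho^4}{\sigma^3}(4N)^n,\quad V_n=\frac{3H^2\sigma}{4\rho^4}(N\varepsilon^2)^n .$$
The product $U_nV_n^3$ does not involve $\sigma$:
$$U_nV_n^3=\frac{27H^7}{64\rho^8}\,\mu^n,\qquad\text{where }\ \mu=4N^4\varepsilon^6=\Big(\frac{32\Delta H^3}{\rho^4}\Big)^2.\tag{8}$$

By (6), $U_0\le\frac14$. Hence we can choose $n\ge0$ with $\frac1{16N}<U_n\le\frac14$. For this $n$ we must have $V_n\ge\frac34$, and therefore
$$\frac{27}{64}\le V_n^3<16N\,U_nV_n^3=\frac{27\sqrt\Delta\,H^7}{\rho^4}\,\mu^n.\tag{9}$$

### Counting the solutions

Take $h=1$, so that $H^3<1.16$ and $H^7<1.41$. Every integer solution of $|F|=1$ is primitive.

*Each sector contains at most two solutions of absolute value at least $\sqrt2$.* Suppose it contains three, with absolute values $\sqrt2\le\rho_0\le\rho\le\sigma$. Since $\delta\ge\pi/4$, Lemma 4 applies twice and gives
$$\rho^4\ge(7\sqrt2\,\delta)^4=9604\,\delta^4,\qquad\sigma>2\rho^3 .$$
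Thus (6) holds. Using $\Delta\le192\delta^4$, we find
$$\sqrt\mu\le\frac{32\cdot192\cdot1.16}{9604}<1,\qquad
\frac{27\sqrt\Delta\,H^7}{\rho^4}\le\frac{27\cdot14\cdot1.41}{9604\,\delta^2}<\frac1{10}.$$
This contradicts (9).

*Up to sign, at most three solutions have absolute value less than $\sqrt2$.* Primitive points lie in the three nonzero classes of $\Lambda/2\Lambda$. If $\xi\ne\pm\eta$ lie in the same class, then (1) gives
$$|\xi|^2+|\eta|^2=2\Big|\frac{\xi+\eta}2\Big|^2+2\Big|\frac{\xi-\eta}2\Big|^2\ge4 .$$
So each class contains at most one such solution up to sign.

The total is at most $4\cdot2+3=11$.

If $I\ge768$, then $\delta\ge2$. Independent points of $\Lambda$ satisfy $|\xi||\eta|\ge\delta$, so up to sign at most one solution has $|\xi|<\sqrt2$. The total is then at most $9$. This proves Theorem 1. ∎

## 5. The inequality $|F|\le h$

Theorem 2 follows from the same construction. To reach its exact range of $y$, we first sharpen the bounds for $\delta$ and $\Delta$. We then use $|\operatorname{Im}M_n^4|\ge1$ in place of $|M_n|\ge1$.

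**Lemma 6.** *We have $\Delta\le64\delta^4/5$ and $\delta\ge1$.*

*Proof.* By Lemma 3, the form $G=2\sqrt\Delta\operatorname{Re}\ell^4$ takes integer values on $\mathbb Z^2$. In particular it has rational coefficients. Put $m=k/3$. By (3),
$$G^2+4\Delta F^2=mQ^4,\qquad m\Delta=64\delta^4.\tag{10}$$
The primitive form $Q$ takes a value prime to 3, so $m$ is an integer. It also takes an odd value, so $m\equiv0$ or $1\pmod4$.

Suppose $m$ were a square. Then $(\sqrt m\,Q^2-G)(\sqrt m\,Q^2+G)=4\Delta F^2$ in $\mathbb Q[x,y]$. As $F$ is irreducible, both factors would be constant multiples of $F$. The same would hold for $Q^2$, which is impossible because $Q$ is definite. Hence $m\ge5$, which gives the first claim.

Suppose $\delta<1$. Then $m\Delta<64$, so $\Delta\le12$. A reduced form equivalent to $Q$ has first coefficient at most $\sqrt{\Delta/3}\le2$. The value 2 occurs only for the imprimitive forms $2(x^2\pm xy+y^2)$. So $Q=1$ at some lattice point $\xi$. There (10) gives $m\ge4\Delta$, whence $\Delta<4$, that is, $\Delta=3$.

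Since $p\tau\Lambda\subset\Lambda$, the lattice is now stable under $\omega=e^{2\pi i/3}$. At $\xi,\omega\xi,\omega^2\xi$ we have $Q=1$, and the values of $F$ are nonzero integers with sum zero. One of them has absolute value at least 2. Then (10) gives $m\ge48$, contradicting $m\Delta<64$. ∎

**Lemma 7.** *Each sector contains at most one solution of absolute value at least*
$$T=\delta\max(5h^{3/4},\,3h^{5/4}).$$

*Proof.* Suppose there are two, with absolute values $T\le\rho\le\sigma$. Then $\rho\ge3h$, and Lemma 4 gives $\sigma\ge10\rho^2$, so (6) holds. Take $n$ as in (9). Since $U_n\le\frac14$ and $V_n\ge\frac34$, we have $|M_n|\le\frac43V_n$.

Apply (5) with $\psi=8\theta$ and $\gamma=4(n+1)\theta+\pi/2$. The maximum in (5) is then at most $4(n+1)|\theta|\le(n+1)\varepsilon$. The factor $-2i\bar\xi^4W^n$ in (7) has argument $-\gamma$, so
$$|\operatorname{Re}M_n|\le U_n+(n+1)\varepsilon V_n .$$
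By (1),
$$1\le|\operatorname{Im}M_n^4|\le4|M_n|^3|\operatorname{Re}M_n|\le10\big(U_nV_n^3+(n+1)\varepsilon V_n^4\big).\tag{11}$$

From $\rho^4\ge625\delta^4h^3$ and Lemma 6 we get $\sqrt\mu\le32\cdot12.8\cdot1.05^3/625<0.76$. Hence $\mu^{4/3}<\frac12$.

We also have $\rho^4\ge81\delta^4h^5$, $\sqrt\Delta<3.6\delta^2$ and $\delta\ge1$. With (8) and (9), these give
$$U_nV_n^3<10^{-4},\qquad V_n^3<2h^2\mu^n,\qquad\varepsilon<\frac1{75h^4}.$$
Thus $V_n^4<3h^3\,2^{-n}$, and so $(n+1)\varepsilon V_n^4<0.04$. This contradicts (11). ∎

**Proof of Theorem 2.** Write $|\ell|^2=c(x+by)^2+\delta^2y^2/c$. This form is reduced, so $c\le2\delta/\sqrt3$. The condition on $y$ says that $h^3\le12\delta^2y^4$. Hence every solution to be counted has $y\neq0$, and its absolute value $\rho$ satisfies
$$\rho^4\ge\tfrac34\delta^2y^4\ge h^3/16.\tag{12}$$
If also $\rho^4\ge12$, then the hypotheses of Lemma 4 on $\rho$ hold, because
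$$(\rho^4/h)^3\ge\rho^8/16\ge9>2^3,\qquad(\delta\rho^2/h)^3\ge\rho^2/16>(4/7)^3 .$$

*Case 1: $h^3>12\delta^2$.* Then $h>2$ and $|y|\ge2$, so $\rho^4\ge12$ by (12). Suppose a sector contains at least three of our solutions, and the smallest has absolute value $\rho$. By two applications of Lemma 4, all but the smallest two have absolute value at least
$$3.5^4\,\delta^4\,\frac{\rho^2\cdot\rho^7}{h^4}\ge150\,\delta\,\frac{\sqrt{12}\;h^{21/4}}{128\,h^4}>4\delta h^{5/4}>T .$$
By Lemma 7, each sector contains at most three of our solutions. The total is at most 12.

*Case 2: $h^3\le12\delta^2$.* First consider the solutions with $\rho^4<12\delta^2$. By (12) they have $|y|=1$, and we may take $y=1$. The AM–GM inequality gives $2\delta|x+b|\le\rho^2<2\sqrt3\,\delta$. This leaves at most four values of $x$.

The remaining solutions have $\rho^4\ge12\delta^2\ge\max(12,h^3)$. Hence
$$\rho^3\ge h^{9/4}\qquad\text{and}\qquad\rho^3\ge12^{1/6}h^{7/4}>1.5\,h^{7/4},$$
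so $3.5\,\delta\rho^3/h\ge T$. By Lemmas 4 and 7, each sector contains at most two of them. The total is at most $4+8=12$. ∎

**Remark.** In terms of the Hessian, the first inequality in (12) reads $F_{xy}^2-F_{xx}F_{yy}\ge\frac94Iy^4$. Lemma 3.5 of the arXiv version of [1] states this with $36$ in place of $\frac94$. That constant is too large: for the reduced form $x^4-x^3y-6x^2y^2+xy^3+y^4$ at $(0,1)$, the left side is $153$ while $I=51$. The proof above shows that Theorem 2 nevertheless holds as stated there.

## References

1. S. Akhtari, *The method of Thue–Siegel for binary quartic forms*, Acta Arith. 141 (2010), 1–31; arXiv:0906.5238.
2. S. Akhtari, N. Saradha and D. Sharma, *Thue's inequalities and the hypergeometric method*, arXiv:1603.03340.
3. M. A. Bennett, G. Martin and K. O'Bryant, *Multidimensional Padé approximation of binomial functions: equalities*, Integers 21A (2021), #A4.
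4. C. Dethier, *Diagonalizable quartic Thue equations with negative discriminant*, Acta Arith. 193 (2020), 235–252; arXiv:1811.05523.
5. J.-H. Evertse, *On the representation of integers by binary cubic forms of positive discriminant*, Invent. Math. 73 (1983), 117–138.
6. K. Mahler, *Ein Beweis des Thue-Siegelschen Satzes über die Approximation algebraischer Zahlen für binomische Gleichungen*, Math. Ann. 105 (1931), 267–276.
7. R. Okazaki, *The representation of unity by quartic forms*, RIMS Kôkyûroku 1319 (2003), 220–229.
8. C. L. Siegel, *Einige Erläuterungen zu Thues Untersuchungen über Annäherungswerte algebraischer Zahlen und diophantische Gleichungen*, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II (1970), 169–195.
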